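# Reading the dual Garside normal form from the Burau matrix, beyond simply-nested braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez and Ito gave a sufficient condition, simple nesting, for the top degree of a Burau matrix to equal the dual Garside supremum. We replace it by a necessary and sufficient condition, valid for every number of strands and over every field. We then recover the supremum, the infimum and the whole normal form on a locally defined class of braids whose growth rate is exponentially larger in $n$. This remains possible after specializing the parameter, for instance to $q=2$. We also answer the question of Calvez and Ito about the infimum, and correct two points in their theorem.

## 1. Introduction

Let $n\ge3$, let $F$ be a field, and let $\rho:B_n\to GL_{n-1}(F[q^{\pm1}])$ be the reduced Burau representation. The case $F=\mathbb Q$ covers the usual integral representation. For a matrix $A$, let $M(A)$ and $m(A)$ be the largest and smallest exponents of $q$ in $A$. The *leading coefficient* of $A$ is the matrix coefficient of $q^{M(A)}$.

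Let $\delta=\sigma_{n-1}\cdots\sigma_1$ and let $a_{ij}$ be the band generators. Braids act on the right. We use these standard facts about the dual Garside structure [BKL].

- **(G1)** The simple elements, that is, the positive divisors of $\delta$, correspond to the noncrossing partitions of $\{1,\dots,n\}=\mathbb Z/n$. Left and right divisibility both correspond to refinement. The permutation of a simple element sends each point to the next point of its block.
- **(G2)** Put $\partial d=d^{-1}\delta$. Points $i<j$ lie in the same block of $\partial d$ if and only if $\{i,\dots,j-1\}$ is a union of blocks of $d$. The map $\partial$ is an order-reversing bijection, and $d$ and $\partial d$ have $n+1$ blocks in total.
- **(G3)** A pair $(d,d')$ is *left-weighted* if no block of $d'$ meets a block of $\partial d$ twice. Every braid has a unique normal form $x=\delta^pd_1\cdots d_r$, with simple $d_k\ne1,\delta$ and consecutive pairs left-weighted. One sets $\inf x=p$ and $\sup x=p+r$.

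Blocks with at least two points are *polygons*. We write simple elements as lists of polygons, such as $[123][45]$. A polygon of $d$ *cuts* a pair $i<j$ if it meets both $\{i,\dots,j-1\}$ and its complement. It cuts a polygon of $d'$ if it cuts some pair of its vertices.

### Previous results

The integral Burau representation is faithful for $n=3$ [MP] and unfaithful for $n\ge5$ [Mo, LP, Bi]. For $n=4$, Calvez and Ito [CI, Theorem 3.4] and Datta [Da] gave non-vanishing criteria using the classical normal form. A 2026 preprint of Bharathram, Birman and Brendle [BBB] announces faithfulness for $n=4$; we do not use it. Faithfulness for $n=4$ fails modulo $5$ [GWY].

The dual Garside length is detected by the Lawrence–Krammer–Bigelow representation [IW] and by a categorification of $\rho$ [LQ]. For $\rho$ itself and general $n$, the best result I know is [CI, Theorem 6.1]. There a braid is called *simply-nested* if, for each polygon of each $d_{k+1}$, a unique polygon of $d_k$ cuts all pairs of its vertices. The theorem asserts, for such braids, that

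1. $M(\rho(x))=\sup x$, and
2. $\rho(x)$ determines the normal form.

Whether $m(\rho(x))=\inf x$ is left open in [CI, Remark 6.10].

### New results

A *labelling* is a function on $\mathbb Z/n$ with values in a module, taken modulo constant functions. Put $Dh(i)=h(i+1)-h(i)$. Then $D$ identifies labellings with functions of sum zero. For a simple element $d$, let $i^-$ be the cyclic predecessor of $i$ in its block, and define $hQ_d$ by
$$D(hQ_d)(i)=h(i)-h(i^-).\tag{1}$$
Given $x=\delta^pd_1\cdots d_r$, let $h_0=(0,e_1,\dots,e_{n-1})$, with values in $F^{n-1}$, and let $h_k=h_{k-1}Q_{d_k}$. Call $x$

- *rainbow* if $h_{k-1}$ is injective on every block of $d_k$, for $1\le k\le r$;
- *legible* if the level sets of $h_k$ are exactly the blocks of $\partial d_k$, for $1\le k\le r$.

We also need purely combinatorial conditions. For partitions $\pi,\tau$, let $\Gamma(\pi,\tau)$ be the bipartite multigraph whose vertices are the blocks of $\pi$ and of $\tau$, with one edge for each point, joining the two blocks that contain it. Thus $(d,d')$ is left-weighted exactly when $\Gamma(\partial d,d')$ has no double edge. A left-weighted pair $(d,d')$ is

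- *cyclic* if $\Gamma(\partial d,d')$ contains a cycle;
- *branching* if some polygon of $d'$ is cut by two different polygons of $d$.

A braid is *acyclic* if no pair $(d_k,d_{k+1})$ is cyclic. It is *strictly nested* if no such pair is branching. Strictly nested braids are simply-nested, and the two notions agree for $n\le4$.

A *trap* consists of indices $i<j$ such that $(d_i,d_{i+1})$ is cyclic, $(d_j,d_{j+1})$ is branching, and each of $d_{i+1},\dots,d_j$ has at least two polygons.

**Theorem A (degree formula).**

1. Every braid satisfies $M(\rho(x))\le\sup x$, with equality if and only if $h_r$ is nonconstant.
2. Equality holds for all *truncations* $\delta^pd_1\cdots d_{k-1}e$, where $e\neq1$ divides $d_k$, if and only if $x$ is rainbow.
3. A braid with no trap is rainbow over every field. In particular, strictly nested braids and acyclic braids are rainbow.

The inequality in (1) is due to [CI]. By (2), the rainbow braids form the largest class closed under truncation on which the degree formula holds.

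**Theorem B (normal form).**

1. A legible braid $x$ is rainbow, and its normal form can be computed from $\rho(x)$. No other rainbow braid has the same Burau matrix.
2. An acyclic braid is legible over every field, and satisfies both $M(\rho(x))=\sup x$ and $m(\rho(x))=\inf x$.
3. Let $t\ne0$ lie in a field with a nonarchimedean absolute value, with $|t|\neq1$. Then the specialization of $\rho$ at $q=t$ is injective on acyclic braids. This applies to every $t\in\mathbb C^*$ that is not an algebraic unit.
4. If more than $r/2$ consecutive factors of the normal form of $x$ form an acyclic braid, then $\rho(x)\ne I$.

For comparison with (4), the length criterion in [CI, Corollary 6.13] requires a simply-nested initial segment of more than $\frac{n-2}{n-1}r$ factors.

For a class $S\subset B_n$, let $N_r$ count its elements with $\inf=0$ and $\sup=r$. Its *growth rate* is $\gamma(S)=\limsup N_r^{1/r}$.

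**Theorem C (size of the gain).** For all $n$, $\gamma(\text{strictly nested})<2.71^n$. For all large $n$, $\gamma(\text{acyclic})>2.84^n$.

In $B_4$, every factor is a chord (a side or a diagonal), a triangle, or a double chord.

**Theorem D (four strands).** Let $F=\mathbb Q$. A $4$-braid is legible unless its normal form contains a chord and, somewhere later, three consecutive factors of types triangle, triangle, double chord. All simply-nested $4$-braids avoid this pattern, and
$$\gamma(\text{simply-nested})=4,\qquad 4.74\le\gamma(\text{legible})\le\gamma(B_4)\le4.85.$$

Section 8 extends the main conclusions for acyclic braids to all spherical Artin groups.

### Relation to the theorem of Calvez and Ito

Section 7 shows three things about the arXiv version of [CI].

- The infimum formula is false for simply-nested braids, already in $B_4$.
- Assertion 1 is false in $B_5$ with the printed definition. It becomes true when "simply-nested" is read as "strictly nested". This is why Theorem C uses that class.
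- The procedure given for assertion 2 cannot work in $B_5$, even for strictly nested braids.

I do not know whether $\rho$ is injective on all strictly nested braids for $n\ge5$, and I do not claim it. Theorems B and D prove it over $\mathbb Q$ for $n\le4$. For any $n$, Theorem B(1) shows that injectivity on any set of rainbow braids persists after adding all legible braids. No proof below relies on [CI].

## 2. The Burau matrix of a simple element

We use the matrices of [CI]. Right multiplication by $\rho(\sigma_j)$ replaces the column $C_j$ of a matrix by $qC_{j-1}-qC_j+C_{j+1}$, where $C_0=C_n=0$. Identify a matrix with the labelling $(0,C_1,\dots,C_{n-1})$. Then $\rho(\sigma_j)$ changes one label:
$$h(j+1)\longmapsto h(j+2)+q\bigl(h(j)-h(j+1)\bigr).\tag{2}$$
Alongside (1), define $P_d$ by
$$D(hP_d)(i)=h(i^-+1)-h(i).\tag{3}$$
Both $P_d$ and $Q_d$ are integer matrices acting on the right. We have $P_\delta=0$, and $C=Q_\delta$ is the cyclic shift of labels. If $d$ is a single polygon, then
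$$(hQ_d)(i)=h(\text{the last vertex of }d\text{ strictly before }i\text{ in cyclic order}).\tag{4}$$

Let $L$ be the space of $F$-valued labellings, and let $V$ be the space of functions $\mathbb Z/n\to F$ of sum zero. They are dual under $\sum_i h(i)\varphi(i)$. Let $U(d)\subset L$ consist of the labellings constant on each block of $d$. Its annihilator $V(d)\subset V$ consists of the functions with sum zero on each block.

**Lemma 1.**

1. $D$ maps $U(\partial d)$ isomorphically onto $V(d)$.
2. $Q_d$ has kernel $U(d)$ and image $U(\partial d)$.
3. $P_d$ has kernel $U(\partial d)$, and $D(hP_d)\in V(\partial d)$ for all $h\in L$.
4. For noncrossing $\pi,\tau$, the following are equivalent: $\Gamma(\pi,\tau)$ is a forest; $V(\pi)\cap V(\tau)=0$; $U(\pi)+U(\tau)=L$; $\Gamma(\partial\pi,\partial\tau)$ is connected.

*Proof.* (1) If $Dh\in V(d)$, then $h\in U(\partial d)$ by (G2). The block count in (G2) shows that the dimensions agree.

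(2) The kernel is clear from the definition. Also $D(hQ_d)\in V(d)$, so the image lies in $U(\partial d)$. Dimensions give equality.

(3) The map $i\mapsto i^-+1$ is the permutation of $\partial d$. Both assertions follow from formula (3).

(4) Orient all edges from $\pi$ to $\tau$. Then $V(\pi)\cap V(\tau)$ is the cycle space of $\Gamma(\pi,\tau)$. It is also the annihilator of $U(\pi)+U(\tau)$. By part (1) it is isomorphic to $U(\partial\pi)\cap U(\partial\tau)$, which vanishes exactly when $\Gamma(\partial\pi,\partial\tau)$ is connected. ∎

That simple elements have degree at most one in $q$ is known [CI]; compare [LQ, BQ]. We need the exact coefficients.

**Lemma 2.** For every simple element $d$, $\rho(d)=P_d+qQ_d$.

*Proof.* Put $T_d=P_d+qQ_d$, and write $d^-$ for the predecessor map of $d$. For a representative $h$ of a labelling, put $u(i)=h(i+1)-qh(i)$. Then
$$D(hT_d)(i)=Dh(i)+u(d^-i)-u(i).\tag{5}$$
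Comparison with (2) gives $T_{\sigma_j}=\rho(\sigma_j)$.

Suppose that $v$, $w$ and $vw$ are simple. We claim that $T_vT_w=T_{vw}$. Put $h'=hT_v$ and $u'(i)=h'(i+1)-qh'(i)$. By (5),
$$u'(i)=u(v^-i)+(1-q)\bigl(h'(i)-h(i)\bigr).$$
The function $D(h'-h)$ sums to zero on each block of $v$. So $h'-h$ is constant on the blocks of $\partial v$, and hence on those of its divisor $w$. Therefore
$$u'(w^-i)-u'(i)=u(v^-w^-i)-u(v^-i).$$
Applying (5) twice gives
$$D(h'T_w)(i)=Dh(i)+u(v^-w^-i)-u(i).$$
Since $(vw)^-=v^-\circ w^-$, the claim follows.

For $i<j<n$, the element $\sigma_ja_{ij}=a_{i,j+1}\sigma_j$ is simple. The claim and induction on $j-i$ give $T_{a_{ij}}=\rho(a_{ij})$. Every simple element is a product of band generators with all partial products simple, so the claim finishes the proof. ∎

Consequently
$$\rho(x)=q^pC^p(P_{d_1}+qQ_{d_1})\cdots(P_{d_r}+qQ_{d_r}).\tag{6}$$
Also, $\rho(d)^{-1}=\rho(\partial d)\rho(\delta)^{-1}$ involves only the powers $q^{-1}$ and $q^0$.

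## 3. Proof of Theorem A

**(1)** By (6), no exponent exceeds $p+r$. The coefficient of $q^{p+r}$ is $C^pQ_{d_1}\cdots Q_{d_r}$, whose labelling is $i\mapsto C^ph_r(i)$. Since $C$ is invertible, this labelling has the same level sets as $h_r$. The coefficient is zero exactly when $h_r$ is constant.

**(2)** A truncation $\delta^pd_1\cdots d_{k-1}e$ is in normal form as written. Its last labelling is $h_{k-1}Q_e$, which is constant exactly when $h_{k-1}$ is constant on every block of $e$. This happens for some divisor $e\ne1$ of $d_k$ exactly when $h_{k-1}$ repeats a value on a block of $d_k$.

**(3)** Let $Q_d^*:V\to V$ be the adjoint of $Q_d$. By Lemma 1, it has image $V(d)$ and kernel $V(\partial d)$. Write $\mathbf 1_a$ for the indicator function of a point. For $a<b$,
$$Q_d^*(\mathbf 1_b-\mathbf 1_a)=\sum_{a\le l<b}(\mathbf 1_l-\mathbf 1_{l^-}).$$
This function is supported on the polygons of $d$ that cut $\{a,b\}$.

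Let $(d,d')$ be left-weighted, and let $0\neq\varphi\in V$ be supported on one block of $d'$. We obtain two facts.

- **(a)** $Q_d^*\varphi\ne0$, because that block meets each block of $\partial d$ at most once.
- **(b)** If $(d,d')$ is not branching, then $Q_d^*\varphi$ is supported on one block of $d$.

Suppose $x$ is not rainbow, so $h_{k-1}(a)=h_{k-1}(b)$ for distinct $a,b$ in a block of some $d_k$. Put $\varphi_k=\mathbf 1_b-\mathbf 1_a$, and $\varphi_l=Q_{d_l}^*\varphi_{l+1}\in V(d_l)$ for $l<k$. The coordinates of $h_0$ form a basis of $L$, so $\varphi_1=0$.

Choose $i$ with $\varphi_i=0\ne\varphi_{i+1}$. Then $\varphi_{i+1}\in V(\partial d_i)\cap V(d_{i+1})$, so $(d_i,d_{i+1})$ is cyclic. By (a), $\varphi_{i+1}$ is not supported on one block of $d_{i+1}$.

Let $j>i$ be least such that $\varphi_{j+1}$ is supported on one block of $d_{j+1}$. It exists because $\varphi_k$ has this property. By minimality, each of $d_{i+1},\dots,d_j$ has at least two polygons. By (b), $(d_j,d_{j+1})$ is branching. So $i<j$ is a trap. ∎

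## 4. Proof of Theorem B

**(1)** The labelling $h_0$ is injective. For $k\ge1$, legibility and (G3) show that $h_k$ is injective on the blocks of $d_{k+1}$. Hence $x$ is rainbow, and the leading coefficient of $\rho(x)$ is $C^pQ_{d_1}\cdots Q_{d_r}$.

For any rainbow braid, the leading coefficient is invertible exactly when $r=0$. In that case $x=\delta^{M(\rho(x))}$. Otherwise, since $x$ is legible, the level sets of the leading coefficient are the blocks of $\partial d_r$. This gives $d_r$. We then repeat with $\rho(x)\rho(d_r)^{-1}$, the matrix of the legible braid $xd_r^{-1}$.

Now let $y$ be rainbow with $\rho(y)=\rho(x)$, so that $\sup y=\sup x$. We show that $y=x$ by induction on $r$. If $r=0$, the leading coefficient is invertible, and both braids are the same power of $\delta$.

If $r>0$, then $y$ has a last factor $e$. The labelling of the common leading coefficient is constant on the blocks of $\partial e$. So $\partial e$ refines $\partial d_r$, and $e=e'd_r$ for some simple $e'$. If $e'\ne1$, Theorem A(2) gives $M(\rho(yd_r^{-1}))=\sup y$, whereas $M(\rho(xd_r^{-1}))=\sup x-1$. Hence $e=d_r$, and induction applies.

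**(2)** Let $x$ be acyclic, with $r\geq1$. By Lemma 1(4), $U(\partial d_k)+U(d_{k+1})=L$. By Lemma 1(2), $Q_{d_{k+1}}$ therefore maps $U(\partial d_k)$ onto $U(\partial d_{k+1})$. Inductively, the coordinates of $h_k$ span $U(\partial d_k)$. This space separates the blocks of $\partial d_k$, so $x$ is legible. In particular $M(\rho(x))=\sup x$.

Suppose $h$ lies in the image of $P_{d_k}$ and in the kernel of $P_{d_{k+1}}$. Lemma 1 gives $Dh\in V(\partial d_k)\cap V(d_{k+1})=0$. Thus each $P_{d_{k+1}}$ is injective on the image of $P_{d_k}$, and
$$\ker(P_{d_1}\cdots P_{d_r})=U(\partial d_1).\tag{7}$$
This is a proper subspace because $d_1\ne\delta$. By (6), $m(\rho(x))=p$.

Equation (7) gives a second reconstruction procedure. The lowest term of $\rho(x)$ determines $p$ and $d_1$, and one continues with the acyclic braid $d_2\cdots d_r$. One stops when the lowest coefficient is invertible.

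**(3)** We reduce to the residue field, as Datta [Da] does for rational parameters. Let $\rho_t$ be the specialization, let $\|\cdot\|$ be the largest absolute value of an entry, and let $x$ be acyclic.

Suppose $|t|>1$. By (6), $t^{-\sup x}\rho_t(x)$ has entries in the valuation ring and reduces to $C^pQ_{d_1}\cdots Q_{d_r}$. This reduction is nonzero, by part (2) over the residue field. So $\|\rho_t(x)\|=|t|^{\sup x}$. Hence $\rho_t(x)$ determines $\sup x$ and the reduced leading coefficient, and the procedure of part (1) applies.

If $|t|<1$, the same reasoning gives $\|\rho_t(x)\|=|t|^{\inf x}$, and the procedure based on (7) applies.

If $t\in\mathbb C^*$ is not an algebraic unit, then $\mathbb Q(t)$ has a nonarchimedean absolute value with $|t|\neq1$.

**(4)** Write $x=\delta^puwv$, where $w$ is an acyclic segment of $\ell$ factors and $u,v$ contain the other $r-\ell$ factors. If $\rho(x)=I$, then
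$$\rho(w)=\rho(u)^{-1}\rho(\delta)^{-p}\rho(v)^{-1}.$$
The exponents on the right lie in an interval of length $r-\ell$. By part (2), $M(\rho(w))-m(\rho(w))=\ell$. Hence $\ell\le r/2$. ∎

A left-weighted pair $(d,d')$ is not cyclic if $d'$ or $\partial d$ has only one polygon, since any cycle would then be a double edge. In particular, every $3$-braid is acyclic.

## 5. Proof of Theorem C

### The lower bound

Place the $n$ points on a line, and draw $\pi$ above it and $\tau$ below it. This embeds $\Gamma(\pi,\tau)$ in the plane. The boundary of a thin neighbourhood of the graph is a system of closed curves crossing the line $2n$ times. By the standard bijection between noncrossing partitions and noncrossing matchings, every such system arises exactly once. It is a single curve, a *meander*, exactly when $\Gamma(\pi,\tau)$ is a tree.

Let $\mu_n$ be the number of meanders with $2n$ crossings. Albert and Paterson [AP] proved that $\lim\mu_n^{1/n}\ge11.38$.

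Let $H$ be the symmetric $0$–$1$ matrix, indexed by the simple elements other than $1$ and $\delta$, with $H(\pi,\tau)=1$ when $\Gamma(\pi,\tau)$ is a tree. The only tree pairs omitted are $(1,\delta)$ and $(\delta,1)$, so $H$ has $\mu_n-2$ nonzero entries. It has at most $4^n$ rows. The Rayleigh quotient of the all-ones vector shows that its spectral radius is at least $(\mu_n-2)/4^n$.

If $\Gamma(\pi,\tau)$ is a tree, then $\Gamma(\partial\pi,\partial\tau)$ is connected by Lemma 1(4). It has $n+1$ vertices and $n$ edges, so it is a tree too. Thus $H$ commutes with the permutation matrix $K$ of $\partial$.

Every word $d_1\cdots d_r$ with $H(\partial d_k,d_{k+1})=1$ for all $k$ is an acyclic normal form. The number of these words is the sum of the entries of $(KH)^{r-1}=K^{r-1}H^{r-1}$, which equals the sum of the entries of $H^{r-1}$. Hence
$$\gamma(\text{acyclic})\ge(\mu_n-2)/4^n.$$
Since $11.38/4>2.84$, the lower bound follows.

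### The upper bound

**Reduction to tight pairs.** Let $(d,d')$ be left-weighted and not branching. On a circle, draw $d'$ on blue points $i$ and $d$ on red points $i+\frac12$. Cutting now means crossing. Each blue polygon crosses exactly one red polygon, its *parent*. By left-weightedness, it has at most one vertex in each arc between consecutive vertices of its parent.

Collapse the $k$ arcs determined by a red $k$-gon to points. Its children become polygons with disjoint interiors inscribed in a $k$-gon. Triangulating them gives
$$\sum_{\text{children }\Pi}(|\Pi|-2)\le k-2.\tag{8}$$
So the sum of $|\Pi|-2$ over all polygons of a factor cannot increase along a strictly nested word.

Consider a closed path in the transition graph of strictly nested words. Along it, equality always holds in (8). Call a polygon *large* if it has at least three vertices. Every large polygon then has a large child. The number of large polygons cannot decrease, so it is constant. Hence every pair on a closed path is *tight*: each large red polygon has exactly one large child, of the same size.

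Deleting the edges that lie on no closed path does not change the spectral radius. The spectral radius of a $0$–$1$ matrix is at most the square root of its number of ones. So, if $t_n$ is the number of tight pairs,
$$\gamma(\text{strictly nested})\le\sqrt{t_n}.\tag{9}$$

**Counting tight pairs.** Call the connected components of the picture *clusters*. They form a noncrossing partition of the $2n$ alternately coloured points. The possible clusters, with their cyclic colour words, are:

- a singleton or a childless red chord: $\mathsf r$, $\mathsf b$ or $\mathsf{rr}$;
- a red chord crossed by $j\ge1$ parallel blue chords: $\mathsf r\,\mathsf b^j\,\mathsf r\,\mathsf b^j$;
- interlaced red and blue $k$-gons, $k\ge3$, with $j_l\ge0$ nested blue chords around the $l$-th red vertex: $\prod_{l=1}^k(\mathsf b^{j_l}\,\mathsf r\,\mathsf b^{j_l}\,\mathsf b)$.

We count noncrossing arrangements of clusters on an alternating row of points, with weight $z$ per point. Let $E$ count even rows with a prescribed first colour, including the empty row. By reflection, the choice of colour does not matter. Let $R$ and $B$ count odd rows with red and blue ends respectively. Then $t_n\le[z^{2n}]E$.

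Let $c_{\mathsf{rr}}$, $c_{\mathsf{rb}}=c_{\mathsf{br}}$ and $c_{\mathsf{bb}}$ count the rows whose first and last points lie in one cluster and have the indicated colours. Splitting a row after the last point of its first cluster gives
$$E=1+c_{\mathsf{rr}}B+c_{\mathsf{rb}}E,\qquad R=c_{\mathsf{rr}}E+c_{\mathsf{rb}}R,\qquad B=c_{\mathsf{bb}}E+c_{\mathsf{rb}}B.$$

A gap between consecutive points of a cluster contributes $B$ if both are red, $R$ if both are blue, and $E$ otherwise. Put
$$e=zE,\quad\alpha=zR,\quad\beta=zB,\quad s=\frac1{1-\alpha^2},\quad y=e^2s,\quad Y=\frac{y^3}{1-y},\quad W=e^4s+Y.$$
Here $y$ is the total weight of one factor $\mathsf b^{j}\,\mathsf r\,\mathsf b^{j}\,\mathsf b$ with its gaps, summed over $j\ge0$. Opening each cyclic word at a gap of the required colours gives
$$
\begin{aligned}
c_{\mathsf{rr}}&=z+z^2B=z(1+\beta),\\
c_{\mathsf{rb}}&=\sum_{j\ge1}z^{2j+2}E^3R^{2j-2}+\sum_{k\ge3}y^k/E=zW/e,\\
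c_{\mathsf{bb}}&=z+\sum_{j\ge2}(j-1)z^{2j+2}E^4R^{2j-3}+\sum_{k\ge3}y^{k-1}\sum_{j\ge1}2j\,z^{2j+2}E^2R^{2j-1}\\
&=z\,(1+\alpha e^4s^2+2\alpha sY).
\end{aligned}
$$
Therefore
$$
\begin{aligned}
e&=z\,(1+\beta+\beta^2+W),\\
\alpha&=z\bigl((1+\beta)e+\alpha W/e\bigr),\\
\beta&=z\bigl((1+\alpha e^4s^2+2\alpha sY)e+\beta W/e\bigr).
\end{aligned}
$$
Each right side is $z$ times a power series in $e,\alpha,\beta$ with nonnegative coefficients. So iteration from $(0,0,0)$ increases coefficientwise to the solution.

Take $z=0.37$ and $(e,\alpha,\beta)=(0.5,\,0.25,\,0.21)$. Then
$$s=16/15,\qquad Y<0.026,\qquad W<0.093,\qquad \alpha e^4s^2+2\alpha sY<0.032.$$
The three right sides are less than $0.499$, $0.242$ and $0.206$. By monotonicity, all iterates at $z=0.37$ are bounded by $(0.5,\,0.25,\,0.21)$. Thus $E(0.37)\le0.5/0.37<2$. Since $E$ has constant term $1$, we get $t_n<0.37^{-2n}$. By (9), the growth rate is less than $0.37^{-n}<2.71^n$. ∎

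## 6. Proof of Theorem D

Assume that $x$ avoids the stated pattern. We show by induction that the level sets of $h_k$ are the blocks of $\partial d_k$. By the induction hypothesis and (G3), $h_{k-1}$ is injective on the blocks of $d_k$. If $d_k$ is a single polygon, formula (4) completes the step. So let $d_k$ be a double chord.

Suppose no earlier factor is a chord. Then $\partial d_i$ is a chord for every $i<k$. So $d_1\cdots d_k$ is acyclic, and Theorem B(2) applies.

Otherwise, the labelling after the first chord takes two values. From then on, each labelling is a fixed nonzero vector times a rational labelling, so we treat the labels as rational numbers. Rotate so that $d_k=[12][34]$, and write $h=h_{k-1}$. Then
$$h_k=(0,u,0,v),\qquad u=h(1)-h(2),\quad v=h(3)-h(4).$$
We prove, as part of the induction, that $uv<0$. This gives the required level sets $\{1,3\},\{2\},\{4\}$.

- *$d_{k-1}$ is a chord.* Then $h$ is constant on two complementary arcs. Since $u,v\ne0$, we have $h(2)=h(3)$ and $h(4)=h(1)$. So $v=-u$.
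- *$d_{k-1}$ is a double chord.* Then $h$ is $(0,u',0,v')$ or $(u',0,v',0)$ with $u'v'<0$, and $uv=u'v'$.
- *$d_{k-1}$ is a triangle.* A triangle cannot follow a chord, by (G3). By hypothesis, $d_{k-2}$ is not a triangle. So $d_{k-2}$ is a double chord, and $h_{k-2}$ is a rotation of $(0,u',0,v')$ with $u'v'<0$. The triangle omits a point labelled $0$. By (4), $h$ is a rotation of $(a,a,b,c)$, where $a\in\{u',v'\}$ is the largest or the smallest of three distinct values. The two labels $a$ occupy positions $2,3$ or $4,1$. In both cases $uv=(a-b)(c-a)<0$.

This proves legibility.

In a simply-nested $4$-braid, only a triangle can precede a triangle. So no triangle occurs after a chord, and the pattern is avoided.

By (G3), the numbers of possible successors of a factor are as follows.

| factor | sides | diagonals | double chords | triangles |
|---|---|---|---|---|
| side | 2 | 1 | 0 | 0 |
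| diagonal | 2 | 2 | 1 | 0 |
| double chord | 4 | 1 | 2 | 2 |
| triangle | 3 | 2 | 1 | 2 |

This matrix multiplies each entry of the column vector $(100,284,607,520)$ by at most $4.85$. So $\gamma(B_4)\le4.85$.

For simply-nested braids, the third row becomes $(4,0,2,0)$. The matrix is then block triangular. Its upper $3\times3$ block has the positive eigenvector $(1,2,2)$ with eigenvalue $4$, and the other block is $(2)$. So the growth rate is $4$.

Finally, forbid "triangle, triangle, double chord" everywhere, using a fifth state for a triangle preceded by a triangle. The transition matrix is
$$\begin{pmatrix}2&1&0&0&0\\2&2&1&0&0\\4&1&2&2&0\\3&2&1&0&2\\3&2&0&0&2\end{pmatrix}.$$
It multiplies each entry of $(100,274,551,424,309)$ by at least $4.74$. All these words are legible, so $\gamma(\text{legible})\ge4.74$. ∎

## 7. Four examples

All words below are in normal form, with dots between factors. Numerical labellings are given up to multiplication by a fixed nonzero vector.

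**Example 1: the exception in Theorem D is needed.** In $B_4$, let
$$x=[13]\cdot[12][34]\cdot[234]\cdot[234]\cdot[14][23]\cdot[13].$$
The labellings $h_1,\dots,h_5$ are
$$(0,1,1,0),\quad(0,-1,0,1),\quad(1,1,-1,0),\quad(0,0,1,-1),\quad(0,1,0,1).$$
So $h_6$ is constant, and $M(\rho(x))<\sup x$.

**Example 2: the infimum formula fails for simply-nested braids.** In $B_4$, let
$$x=[123]\cdot[34]\cdot[24]\cdot[23]\cdot[34]\cdot[24]\cdot[14][23].$$
Every factor but the last is a single polygon, so $x$ is strictly nested. Applying $P_{d_1},\dots,P_{d_6}$ in turn to $h_0$ gives
$$(0,1,1,1),\ (0,1,1,0),\ (0,1,0,-1),\ (0,1,-1,-1),\ (0,1,-1,0),\ (0,1,0,1).$$
The last labelling is constant on the blocks of $\partial d_7=[24]$, so $P_{d_7}$ kills it. Hence $m(\rho(x))>0=\inf x$.

**Example 3: the printed definition of simple nesting is too weak.** In $B_5$, put $w=[123][45]$ and
$$x=[124]\cdot w\cdot w\cdot w\cdot[235]\cdot[15].$$
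This braid is simply-nested. The only branching pair is $(w,[235])$. There $[123]$ is the unique polygon cutting all pairs of vertices of $[235]$, because $[45]$ does not cut $\{2,3\}$.

The operator $Q_w$ sends $h$ to $\bigl(h(3),h(1),h(2),h(3),h(3)+h(4)-h(5)\bigr)$. With $a=h_0(1)$, $b=h_0(2)$ and $c=h_0(4)$, the labellings $h_1,\dots,h_5$ are
$$(c,a,b,b,c),\ (b,c,a,b,2b-c),\ (a,b,c,a,a-b+c),\ (c,a,b,c,b),\ (b,b,a,b,b).$$
So $h_6$ is constant, and $M(\rho(x))<\sup x$.

**Example 4: strict nesting does not let one read the last factor from the leading coefficient.** In $B_5$, put $g=[13]\cdot[12][34]\cdot[12][45]$. Its labellings are
$$(0,1,1,0,0),\quad(0,-1,0,1,0),\quad(0,1,0,0,1).$$
The braids $g\cdot[12][45]$ and $g\cdot[15][24]$ are strictly nested, and both have $h_4=(0,-1,0,0,-1)$. So their Burau matrices have the same leading coefficient, although their last factors have no common nontrivial divisor.

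The procedure in [CI] seeks a divisor of the last factor by testing which entries of $\rho(x)$ and $\rho(xa_{ij}^{-1})$ have degree $\sup x$. Since $\rho(a_{ij})^{-1}$ has no positive powers of $q$, these tests depend only on the leading coefficient of $\rho(x)$. The procedure therefore fails for at least one of the two braids.

## 8. Spherical Artin groups

Let $\mathcal W$ be a finite irreducible Coxeter group, acting on the left on its Euclidean reflection representation $\mathcal V$. Let $c$ be a Coxeter element. Write $\operatorname{Mov}(w)=\operatorname{im}(w-1)=\operatorname{Fix}(w)^\perp$.

We use the following results of [Be, BW]. The interval $[1,c]$ in the reflection-length order is the set of simple elements of a Garside structure on the Artin group. The defining relations are $u\cdot v=uv$, whenever $uv\in[1,c]$ and the lengths add. The length of $w$ is $\dim\operatorname{Mov}(w)$. On $[1,c]$, the order is inclusion of the spaces $\operatorname{Mov}(w)$.

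Put $X=(1-c^{-1})^{-1}$. For $w\in[1,c]$, define
$$Q_w=(w-1)X,\qquad P_w=w-Q_w=(1-wc^{-1})X,\qquad\rho(w)=P_w+qQ_w.$$
If $\xi\in\operatorname{Fix}(w)$, then $(1-c^{-1})\xi=(1-c^{-1}w)\xi\in\operatorname{Mov}(w^{-1}c)$. Comparing dimensions gives
$$(1-c^{-1})\operatorname{Fix}(w)=\operatorname{Mov}(w^{-1}c).\tag{10}$$
Applying (10) to $w$ and to $cw^{-1}$, we find
$$\ker Q_w=\operatorname{Mov}(w^{-1}c),\qquad\operatorname{im}Q_w=\ker P_w=\operatorname{Mov}(w),\qquad\operatorname{im}P_w=\operatorname{Mov}(cw^{-1}).$$

In a defining relation we have $v\le u^{-1}c$, so $Q_u(v-1)=0$. Hence
$$\rho(u)\rho(v)=uv+(q-1)(Q_u+uQ_v)=\rho(uv).$$
Since $\rho(c)=qc$ is invertible, $\rho$ is a representation of the Artin group. For a reflection $s$, the operator $\rho(s)-1$ has image in the line spanned by $\operatorname{Mov}(s)$, on which $\rho(s)$ acts by $-q$. At $q=1$ we recover $\mathcal V$. So $\rho$ is the reflection representation of the Hecke algebra, that is, the generalized Burau representation.

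**Theorem E.** Let $x=c^pd_1\cdots d_r$ be in normal form, and suppose that $\operatorname{Mov}(d_k^{-1}c)\cap\operatorname{Mov}(d_{k+1})=0$ for all $k<r$. Then $M(\rho(x))=p+r$ and $m(\rho(x))=p$. Moreover, $\rho$ is injective on the set of such elements.

*Proof.* The degree formulas are clear for $r=0$, so let $r\ge1$. Each $Q_{d_k}$ is injective on $\operatorname{im}Q_{d_{k+1}}$. So $Q_{d_1}\cdots Q_{d_r}$ has kernel $\operatorname{Mov}(d_r^{-1}c)$, a nonzero proper subspace. This gives the top degree. It also shows that the leading coefficient determines $d_r$, and injectivity follows by induction as in Theorem B(1).

By (10), the hypothesis says that $\operatorname{Fix}(d_k)\cap\operatorname{Fix}(cd_{k+1}^{-1})=0$. Taking orthogonal complements gives $\ker P_{d_k}+\operatorname{im}P_{d_{k+1}}=\mathcal V$. Hence $P_{d_1}\cdots P_{d_r}$ has image $\operatorname{im}P_{d_1}\ne0$, which gives the bottom degree. ∎
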